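\documentclass[preprint,tightenlines,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}} \def\eeq{\end{equation}}

\begin{document}
\title{On the opacity of the black disc in the effective field theory of QCD ladders with all Pomeron loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The WKB treatment of the effective field theory of perturbative QCD ladders gives an opacity which is a step function of the impact parameter $B$, with the step at $2\sqrt{\alpha'\mu}\,Y$. We determine the asymptotic opacity of this theory in two transverse dimensions, with a lattice cutoff and with all Pomeron loops included, by proving upper and lower bounds which coincide. In natural units, with $B=Y(2-\pi^2/L^2)$ and $N=\alpha'\mu/\kappa^2$ large, $-N^{-1}\ln S$ is the least of three numbers: the opacity of either source on a uniform condensate, and $2\pi A^2Y^2(eL)^{-3/2}e^{-L}$. Here $A$ is a constant of the Fisher--KPP wave. It follows that the fully opaque core of the disc lags behind the WKB radius by $\pi^2Y/(4\ln^2Y)$, and not by a constant or by a multiple of $\ln Y$. The lag survives when the coupling is sent to zero first. We find the radius of the core to within a small fraction of the width of its edge, and the profile of the edge.
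\end{abstract}
\maketitle

\section{Introduction}

The amplitudes of hard processes grow as a power of energy until shadowing becomes important. Blok and Frankfurt \cite{BF} argued that for single scale processes the shadowing is described by a field theory of ladders with intercept $1+\mu$, slope $\alpha'$ and a small triple vertex $\kappa$. Adapting the WKB analysis of refs.~\cite{Amati}, they obtained
\beq
S(B,Y)=\exp\Big[-\frac{\mu}{\kappa}\,\theta\big(2\sqrt{\alpha'\mu}\,Y-B\big)\Big].
\label{old}
\eeq
Their derivation treats the equations for the two ladder fields as decoupled. The properties of kinks in $2+1$ dimensions are taken from numerical work and from the $1+1$ dimensional model.

Peschanski \cite{Pesch} used the relation of this theory to the noisy Fisher--Kolmogorov--Petrovsky--Piscounov (FKPP) equation. The noiseless equation, which sums the fan diagrams, delays the edge by a term proportional to $\ln Y$. He estimated the loops in a radially symmetric approximation, by means of the Brunet--Derrida shift of the velocity \cite{BD}. That shift was proved for one dimensional fronts in ref.~\cite{MMQ}, and it vanishes together with the coupling. The coupled classical equations of the ladder theory were solved numerically in ref.~\cite{BM}, where solutions breaking the projectile--target symmetry were found.

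The work closest to ours is that of Meerson and Sasorov \cite{MS}. They studied, by WKB and matched asymptotics, a one dimensional reaction front whose velocity $c$ is slightly below the FKPP value 2. They found an action per unit time proportional to $\exp(-\pi/\sqrt{2-c})$. We know of no calculation of the action for two localized sources in two transverse dimensions, nor of a proof that such a saddle point controls the full $S$ matrix.

The aim of this paper is to supply both. The result, eq.~(\ref{main}) below, replaces the step function in eq.~(\ref{old}). Its origin is simple. In natural units, let the field of the target act as an absorbing wall at a distance $L$ ahead of the condensate of the projectile. The wall reduces the velocity by $\pi^2/L^2$ and costs an action of order $e^{-L}$ per unit length and unit rapidity. To screen the target it must sweep an area of order $Y^2L^{-3/2}$. Thus a bounded action suffices when $L\approx2\ln Y$, and the two fields do not decouple at large $Y$.

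An explicit curved wall bounds the opacity from above. The harder task is to exclude all other configurations, including quantum fluctuations. For this we use a local functional which is a spatially modulated version of the one in the variational principle of Benguria and Depassier \cite{BDep}. The modulation describes a conserved flow from the projectile to the target. The flow and the wall give the same number, as in the continuous max-flow min-cut theorem \cite{Strang}. The Gaussian transverse profile that appears is familiar from mean field games with logarithmic coupling \cite{Gueant}.

In Section II we define the theory and state the result. Section III contains the upper bound and the inequality for flows. In Section IV we construct the flow and finish the proof. The consequences for the disc are given in Section V. Appendix A describes the trial trajectory used in the lower bound, and Appendix B the formation of the condensate near a source.

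\section{Effective field theory and its $S$ matrix}

We measure rapidity in units of $1/\mu$, distance in units of $\sqrt{\alpha'/\mu}$, and fields and sources in units of $\mu/\kappa$. The triple vertex action of ref.~\cite{BF} becomes
\beq
N\Big\{\int dt\,d^2b\,\big[p(\Delta+1-\partial_t)q-pq(p+q)\big]+\int fp(0)+\int gq(Y)\Big\},
\qquad N=\frac{\alpha'\mu}{\kappa^2}.
\eeq
With the estimates of ref.~\cite{BF}, $N\sim\alpha_s^{-2}$. We put $\vec b$ on the lattice $a\mathbb Z^2$. A transverse integral written without a measure means $a^2\sum_{\vec b}$, and $\Delta$ is the nearest neighbour Laplacian.

The standard integration over $p$ \cite{GS,Pesch} gives the It\^o equations
\beq
dq=(\Delta q+q-q^2)\,dt+\sqrt{2q/n}\;d{\cal B}_{\vec b},\qquad n=Na^2,\qquad q_0=f,
\label{sde}
\eeq
where the ${\cal B}_{\vec b}$ are independent Brownian motions. The $S$ matrix is the average
\beq
S_t(f,g)=\Big\langle\exp\Big(-N\int gq_t\Big)\Big\rangle .
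\label{S}
\eeq
This is our definition of the theory. It includes all loops.

We use two results of Hutzenthaler and Wakolbinger (ref.~\cite{HW}, Proposition 2.1 and Theorem 3). For bounded $f,g\ge0$, eq.~(\ref{sde}) has a unique nonnegative strong solution, and
\beq
S_t(f,g)=S_t(g,f).
\label{dual}
\eeq
In particular $S_t$ decreases when either source is increased.

Let $U=\int\Psi(t,\vec b,q)$ be a local functional, and $P=\partial_q\Psi$. By It\^o's formula,
\begin{align}
{\cal M}_t&=\exp\Big\{-N\Big[U_t-U_0-\int_0^t{\cal H}\,dt'\Big]\Big\},\label{M}\\
{\cal H}&=\int\Big[\partial_t\Psi+P\Delta q+Pq(1-q-P)+\frac qn\,\partial_qP\Big]\label{H}
\end{align}
is a positive local martingale. Hence $\langle{\cal M}\rangle\le1$ at any bounded stopping time. It is enough that $P$ be Lipschitz and piecewise smooth in $q$.

For $U=\int q$ one finds ${\cal H}=-\int q^2\le0$. So $\exp(-N\int q_t)$ is a bounded submartingale, and $S_t(f,1)$ is nondecreasing in $t$.

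From now on $f$ and $g$ are fixed continuous functions of compact support, with values in $[0,1]$ and not identically zero. For a lattice vector $\vec B$ of length $B$ put $g_B(\vec b)=g(\vec b-\vec B)$ and
\beq
\Omega(\vec B,Y)=-\frac1N\ln S_Y(f,g_B),\qquad E_f=-\frac1N\ln S_Y(f,1).
\eeq
Thus $E_f$ is the opacity of the source $f$ on a uniform condensate. We define $E_g$ in the same way. The monotonicity properties just noted give
\beq
\Omega\le\min(E_f,E_g),\qquad E_f\le\int f .
\label{triv}
\eeq

Let $w(z)$ be the critical FKPP wave \cite{KPP}, the decreasing solution of
\beq
w''+2w'+w-w^2=0,\qquad w(-\infty)=1,\quad w(+\infty)=0 .
\eeq
We translate it so that $e^zw(z)=Az+o(1)$ as $z\to+\infty$. This fixes a number $A>0$.

{\bf Main result.} {\it For $B<2Y$ define $L$ by $B=Y(2-\pi^2/L^2)$, and let $\ell=\max(L,\ln Y)$. There is an absolute constant $C_0$ such that, as $Y\to\infty$,
\beq
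\Omega(\vec B,Y)=(1+o(1))\min\big\{E_f,\;E_g,\;\Omega_*(L)\big\},\qquad
\Omega_*(L)=\frac{2\pi A^2\,Y^2}{(eL)^{3/2}}\,e^{-L},
\label{main}
\eeq
uniformly in $N$, $a$ and $\vec B$ subject to
\beq
\ell^{C_0}\le\min\{Y,\;1/a,\;Na^2e^{-\ell}\}.
\label{range}
\eeq
Moreover $\int(f-f^2/2)-o(1)\le E_f\le\int f$, and likewise for $g$.}

Condition (\ref{range}) puts no upper limit on $N$, so it includes the WKB limit in which $N\to\infty$ first.

In the proof $\ell\ge\ln Y$ is any number obeying (\ref{range}). We write
\beq
v=2-\frac{\pi^2}{\ell^2},\qquad\tau=\frac{2\pi^2}{\ell^3},\qquad\sigma=A^2e^{-\ell-1},\qquad
\Omega_*=\Omega_*(\ell)=\sqrt{2/e}\;\sigma Y^2\sqrt\tau ,
\eeq
and $E_f^*=\max\{E_f,\int(f-f^2/2)\}$. We shall prove
\begin{align}
\Omega&\le(1+o(1))\,\Omega_*&&\text{for }B\ge vY,\label{up}\\
\Omega&\ge(1-o(1))\min\{E_f^*,E_g^*,\Omega_*\}&&\text{for }B\le vY.\label{low}
\end{align}
Together with (\ref{triv}) these give (\ref{main}), because $\Omega_*(L)\ge\Omega_*(\ln Y)\to\infty$ when $L<\ln Y$. To get the lower bound on $E_f$, apply (\ref{triv}) and (\ref{low}) with $B=0$, $\ell=\ln Y$ and a target for which $\int(g-g^2/2)>\int f$.

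We fix a small $\delta>0$, let $Y\to\infty$, and send $\delta$ to zero at the end. Constants $c,C$ may depend on $f,g,\delta$, but the constant in $O(\delta)$ does not depend on $\delta$. Exponents in $\ell^C$ are absolute. We take $C_0$ so large that every term $\ell^C(a+1/Y+e^\ell/n)$ below is $o(\ell^{-4})$.

A function of $(t,\vec b)$ is called {\it slow} if its derivatives of order $j=0,\dots,4$ are $O(\ell^CY^{-j})$. The components of $\vec b$ along and across $\vec B$ are $b_\parallel$ and $b_\perp$.

\section{Opacity near the edge of the disc}

\subsection{Classical kinks and the upper bound}

Let $p(t,\vec b)\ge0$ be a bounded nonrandom field of bounded support. Add the drift $-2pq$ to eq.~(\ref{sde}). By Girsanov's theorem the new process has relative entropy $N\int dt\int p^2\langle q\rangle_p$. Jensen's inequality then gives
\beq
\Omega\le\int_0^Ydt\int p^2\langle q\rangle_p+\int g_B\langle q_Y\rangle_p .
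\label{ent}
\eeq
Since $\langle q^2\rangle_p\ge\langle q\rangle_p^2$, the mean field obeys
\beq
{\cal E}[\langle q\rangle_p]\ge2p\langle q\rangle_p,\qquad{\cal E}[Q]\equiv\Delta Q+Q-Q^2-\partial_tQ .
\eeq
By the maximum principle it lies below 1, and below any solution of the reversed inequality that dominates it initially and on the boundary.

For $B\ge5Y/2$ take $p=0$. The bound $\langle q_t\rangle\le Ce^{(2+a^2)t-b_\parallel}$ gives $\Omega\le Ce^{-Y/3}$, which proves (\ref{up}). For $vY\le B\le5Y/2$ we construct a trial kink from two ingredients.

The first is the pair of positive functions
\beq
u=e^zw/A,\qquad\tilde u=u-u'=-e^zw'/A,\qquad u''=wu,\qquad\tilde u''=2w\tilde u .
\label{uu}
\eeq
As $z\to+\infty$, $u=z+O(z^2e^{-z})$ and $\tilde u=z-1+O(z^2e^{-z})$. As $z\to-\infty$, $u\asymp e^z$, $\tilde u\asymp e^{\sqrt2z}$ and $1-w\asymp e^{(\sqrt2-1)z}$. These estimates may be differentiated. By convexity $0<u',\tilde u'<1$. Integrating (\ref{uu}) gives
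\beq
1-u'^2,\;1-\tilde u'^2\le C(1+z_+)w,\qquad
\int wu\tilde u\,dz=\big[u\tilde u'-\tilde uu'\big]_{-\infty}^{\infty}=1 .
\label{wron}
\eeq

The second ingredient is a transverse width $\Gamma(s)$, where $s=t/Y\in[0,1]$. It is given parametrically by
\beq
\Gamma=\Gamma_0e^{-y^2},\qquad ds=\Gamma\,dy,\qquad|y|\le y_0=\sqrt{10\ln\ell},
\eeq
with $\Gamma_0$ fixed by $\int ds=1$. With dots for $d/ds$, we have $\dot\Gamma=-2y$ and $\ddot\Gamma=-2/\Gamma$. Since $\Gamma_0\to\pi^{-1/2}$ and $\int y^2ds\to1/2$,
\beq
M\equiv\exp\int_0^1\ln(\sqrt{2\pi}\,\Gamma)\,ds\to\sqrt{2/e}.
\eeq
Put $\zeta=b_\perp/(Y\sqrt\tau)$ and
\beq
\eta(\zeta,s)=\int_0^s\ln\frac{M}{\sqrt{2\pi}\,\Gamma}\,ds'+\frac{\dot\Gamma}{4\Gamma}\,\zeta^2,
\qquad\theta=\partial_s\eta+(\partial_\zeta\eta)^2 .
\label{eta}
\eeq
Then $\eta(0,0)=\eta(0,1)=0$, and the equation for $\Gamma$ gives
\beq
e^{\theta}=\frac{M}{\sqrt{2\pi}\,\Gamma}\,e^{-\zeta^2/2\Gamma^2}.
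\label{gauss}
\eeq

We work in the square $|b_\parallel|,|b_\perp|\le6Y$. The kink is located at $b_\parallel=h(b_\perp,t)$ and has width $\lambda(b_\perp,t)$, where
\beq
h=vt-\tau Y\eta+2\ell^2(1-2s),\qquad\lambda=\ell-\ln\big(e^{\theta+\delta}+\ell^{-15}\big).
\eeq
Both $h/Y$ and $\lambda$ are slow, and $\lambda=\ell+O(\ln\ell)$. Define
\beq
k=\frac\pi\lambda,\qquad\gamma=\frac1{\sqrt{1+k^2}},\qquad
G=\frac{\gamma}{\sqrt{1+(\partial_\perp h)^2}},\qquad z=G\,(b_\parallel-h).
\eeq
We have $\partial_th-(\partial_\perp h)^2=v-\tau\theta+o(\tau)$ and $2\gamma=v-\tau(\ell-\lambda)+o(\tau)$. Since $\sqrt{1+x^2}\le1+x^2/2$, the normal velocity obeys
\beq
V_n\equiv\frac{\partial_th}{\sqrt{1+(\partial_\perp h)^2}}\ge2\gamma+\frac{\delta\tau}2 .
\label{Vn}
\eeq

The profile of the kink is
\beq
Q=(1+\delta)Ae^{-z}\,\frac{\sin k\Phi}{k},\qquad
\Phi=\begin{cases}u(z),&z\le\ell/3,\\ \lambda-\tilde u(\bar z),&z\ge2\ell/3,\end{cases}
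\qquad\bar z=\lambda+1-z .
\eeq
Between the two regions both expressions for $\Phi$ equal $z+O(e^{-\ell/4})$, and we interpolate with a smooth step function of $z/\ell$. The derivatives of $\ln Q$ in $z$ and $\lambda$ are bounded.

For $|z|\le\ell^2$, the slow variation of the parameters and the lattice corrections contribute only $O(\ell^C(a^2+1/Y))$ to ${\cal E}[Q]/Q$. With primes for $d/dz$,
\beq
\frac{{\cal E}[Q]}Q=\gamma^2\big[k\cot(k\Phi)\,\Phi''+k^2(1-\Phi'^2)\big]-Q+\gamma(V_n-2\gamma)\frac{Q'}Q+o(\tau).
\label{EQ}
\eeq
We estimate ${\cal E}[Q]$ region by region.

(i) For $-\ell^2\le z\le\ell/3$ we use $x\cot x\le(\sin x)/x$ for $0<x<\pi/2$, together with (\ref{wron}). The bracket is at most $w\sin(ku)/(ku)+Cw/\ell$, so the first two terms of (\ref{EQ}) sum to at most $-cw$. Also $Q'/Q\le w'/w<0$ and $w+|w'/w|\ge c$. By (\ref{Vn}), ${\cal E}[Q]\le0$.

(ii) For $\ell/3\le z\le2\ell/3$ the bracket is exponentially small and $Q'/Q\le-1/2$. Again ${\cal E}[Q]\le0$.

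(iii) For $2\ell/3\le z\le\ell^2$ the bracket is at most $(2+C/\ell)w(\bar z)$, and $Q'/Q\le-1$. Hence ${\cal E}[Q]\le(2+\delta)w(\bar z)Q$. Since $Q\le(1+\delta)Ae^{-z}\tilde u(\bar z)$,
\beq
\frac{{\cal E}[Q]_+^2}{4Q}\le(1+\delta)^3A^2e^{-\lambda-1}(wu\tilde u)(\bar z).
\label{dens}
\eeq

(iv) For $z\le-\ell^2$, $Q$ differs from $1+\delta$ by $O(e^{z/3})$, with its derivatives, so ${\cal E}[Q]<0$. For $z\ge\ell^2$ we have $|{\cal E}[Q]|\le\ell^CQ$ and $Q\le Ce^{-z}$.

Now let $\bar q=Q+\sum e^{\pm b_i+3t-6Y}$, summed over both signs and over $i=\parallel,\perp$. The added terms do not increase ${\cal E}$, and they make $\bar q\ge1$ on the sites adjoining the square. At $t=0$ the support of $f$ lies in $z\le-\ell^2$, so $\bar q\ge f$. Take $p={\cal E}[Q]_+/2\bar q$ in the square and $p=0$ outside. Then $\langle q\rangle_p\le\bar q$ in the square, and $p^2\bar q\le{\cal E}[Q]_+^2/4Q$.

At $t=Y$ the target lies in $z\ge\ell^2$. The last term of (\ref{ent}) is therefore at most $C(e^{-\ell^2}+e^{-Y/2})$. Region (iv) contributes at most $\ell^CY^2e^{-\ell^2}$ to the first term. Both are $o(\Omega_*)$.

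The lattice sum of the right side of (\ref{dens}) may be replaced by an integral, with relative error $O(a\ell^C)$. Using (\ref{wron}) we obtain
\beq
\Omega\le(1+O(\delta))\,\sigma Y^2\sqrt\tau\int_0^1ds\int_{|\zeta|\le7/\sqrt\tau}\frac{d\zeta}{G}\,\big(e^{\theta}+\ell^{-15}\big)+o(\Omega_*).
\eeq
Here $|\partial_\perp h|\le\sqrt\tau\,y_0|\zeta|/\Gamma$, which is at most $\ell^{11}$ in the square. So the term $\ell^{-15}$ contributes $o(1)$ to the integral, and by (\ref{gauss}) the other term contributes $M+o(1)$. This proves (\ref{up}).

\subsection{Quantum fluctuations and the lower bound}

For the opposite bound we choose a functional in eq.~(\ref{M}). In Appendix A we construct, for each $\lambda=\ell+O(\ln\ell)$, a nonincreasing Lipschitz function $P(q)\in[0,1]$ which vanishes for $q\ge1$. Along with it we use
\beq
W=Pq(1-q-P),\quad\Psi=\int_0^qP,\quad\Lambda=\int_0^q\sqrt{|P'|},\quad\Xi=2\int_0^q\Sigma\,d\Lambda .
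\eeq
Here $0\le\Sigma\le\sqrt W$ and $|d\Sigma|\le\ell\,d\Lambda$. Put $m=\Psi(1)$ and $H=\Xi(1)$. The Appendix shows that
\begin{gather}
m=(1+o(1))\,\frac\sigma\tau\,e^{\ell-\lambda},\qquad\frac Hm=v+\tau-\tau(\ell-\lambda)+o(\tau),\label{mH}\\
|\Psi-m\,1_{q\ge1/2}|+|\Xi-H\,1_{q\ge1/2}|\le\ell^CW,\qquad q|P'|\le\ell^Ce^\ell W+m,\qquad0\le W\le m .\label{ctrl}
\end{gather}
One may think of $m$ as a density of ladders, and of $H/m$ as the largest velocity permitted at that density.

Consider at most $\ell$ widths $\lambda_j$, with weights $\beta_j(t,\vec b)$ defined for $0\le t\le Y'\le Y$. We assume that each $\beta_j$ is the square of a slow function supported in $|\vec b|\le CY$. We also assume that there is a slow velocity field $\vec V$ such that $\rho=\sum_jm_j\beta_j$ satisfies
\beq
\partial_t\rho+{\rm div}(\rho\vec V)=0,\qquad\sum_j\beta_j\le1,\qquad
|\vec V|\le(1-\ell^{-4})\frac{H_j}{m_j}\ \text{ where }\beta_j>0 .
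\label{adm}
\eeq
We claim that for all summable sources $0\le\tilde f,\tilde g\le1$,
\beq
-\frac1N\ln S_{Y'}(\tilde f,\tilde g)\ge\int\rho(0)\tilde f-\int\rho(Y')(1-\tilde g)-o(\Omega_*).
\label{flow}
\eeq

To prove this take $U=\sum_j\int\beta_j\Psi_j(q)$. Since $(\sum\beta_jP_j)^2\le\sum\beta_jP_j^2$, eq.~(\ref{H}) gives
\beq
{\cal H}\ge\sum_j\int\Big[\Psi_j\,\partial_t\beta_j+\beta_jP_j\Delta q+\beta_jW_j-\beta_j\frac{q|P_j'|}n\Big].
\label{Hj}
\eeq
Fix $j$ and drop the index. Let $D_i$ be the forward difference quotient along the lattice axis $i$. Let $\beta^{(i)}$ be the smaller of the two values of $\beta$ on the corresponding link.

By concavity of $\Psi$, the difference $P\Delta q-\Delta\Psi$ is a sum of nonnegative terms, one for each link at the site. The two terms belonging to one link add up to $|D_iP||D_iq|$. This is at least $(D_i\Lambda)^2$ by the Schwarz inequality. Therefore
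\beq
\int\beta P\Delta q\ge\int\Psi\Delta\beta+\sum_i\int\beta^{(i)}(D_i\Lambda)^2 .
\eeq

Put $\vec c=m\vec V/H$. Where $\beta>0$, the Lipschitz bound on $\Sigma$ gives
\beq
|c_iD_i\Xi|\le2|c_i|\sqrt W\,|D_i\Lambda|+a\ell\,(D_i\Lambda)^2\le(D_i\Lambda)^2+\frac{c_i^2\,W}{1-a\ell}.
\eeq
Since $|\vec c\,|\le1-\ell^{-4}$ there, we get
\beq
\sum_i\beta^{(i)}(D_i\Lambda)^2+\beta W\ge-\sum_i\beta^{(i)}c_iD_i\Xi+\tfrac12\ell^{-4}\beta W .
\eeq
Summation by parts turns the first term on the right into $\Xi\,[{\rm div}(\beta\vec c\,)+O(\ell^CY^{-2})]$. Indeed $\beta^{(i)}=\beta-a(D_i\beta)_-$, and $(D_i\beta)_-$ has Lipschitz constant $O(\ell^CY^{-2})$. The term $\Psi\Delta\beta$ is $O(\ell^CmY^{-2})$.

By (\ref{ctrl}), the last term of (\ref{Hj}) is at least $-\frac14\ell^{-4}\beta W-m/n$. So the integrand for each $j$ is at least
\beq
\Psi\,\partial_t\beta+\Xi\,{\rm div}(\beta\vec c\,)+\tfrac14\ell^{-4}\beta W-\ell^Cm\,(Y^{-2}+n^{-1}).
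\eeq
Now replace $\Psi$ by $m1_{q\ge1/2}$ and $\Xi$ by $H1_{q\ge1/2}$. By (\ref{ctrl}) the error is at most
\beq
\ell^CY^{-1}\sqrt\beta\;W\le\tfrac14\ell^{-4}\beta W+\ell^CY^{-2}m .
\eeq
After the replacement, the first two terms sum over $j$ to $1_{q\ge1/2}\,[\partial_t\rho+{\rm div}(\rho\vec V)]=0$. Thus for every configuration of the field,
\beq
\int_0^{Y'}{\cal H}\,dt\ge-\ell^Ce^{-\ell}\,Y^3\,(Y^{-2}+n^{-1})=-o(\Omega_*),
\eeq
where we used $Y\le e^\ell$ and (\ref{range}). Hence $\langle e^{-NU_{Y'}}\rangle\le e^{-N(U_0-o(\Omega_*))}$.

Concavity gives $\Psi_j(q)\ge m_jq$ for $q\le1$, so $U_0\ge\int\rho(0)\tilde f$. At the other end,
\beq
U_{Y'}\le\int\min(q,\rho)\le\int\tilde gq+\int\rho\,(1-\tilde g).
\eeq
These two estimates yield (\ref{flow}).

\section{Kinks and the flow of ladders}

We now find a flow whose total mass equals the action of the trial kink. Label the flow lines by $\nu_1\in(0,1)$ and $\nu_2\in\mathbb R$, and set
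\beq
b_\perp=Y\sqrt\tau\,\Gamma(s)\,\nu_2,\qquad b_\parallel=\Theta(X),\qquad
X=vt+\tau Y\big[s-\nu_1-\eta(\Gamma\nu_2,s)\big].
\eeq
The map $\Theta$ compresses the parts of the flow that are still behind the projectile or already beyond the target. Let $R=Y\ell^{-10}$. We take $\Theta(0)=0$, $\Theta'=1$ on $[0,B]$, and $\Theta'=\ell^{-10}$ outside $[-R,B+R]$. In between, $\Theta'$ is monotone and smooth on the scale $R$.

Choose a smooth function $0\le\phi(\nu_1,\nu_2)\le1$ of compact support in the strip of labels, with $\int\phi^2e^{-\nu_2^2/2}d^2\nu\ge(1-\delta)\sqrt{2\pi}$. The density is
\beq
\rho=e^{-\delta}\phi^2\,\frac\sigma\tau\,e^{\vartheta},\qquad\vartheta=\theta-\ln\Theta'(X)=O(\ln\ell).
\eeq
The Jacobian of $\nu\mapsto\vec b$ is $Y^2\tau^{3/2}\Gamma\Theta'$. By (\ref{gauss}) its product with $\rho$ is independent of $t$. So the continuity equation holds, and
\beq
\int\rho=(1-O(\delta))\,M\sigma Y^2\sqrt\tau=(1-O(\delta))\,\Omega_* .
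\eeq

Next we check the velocity. From (\ref{eta}),
\beq
\frac{db_\perp}{dt}=2\sqrt\tau\,\partial_\zeta\eta,\qquad
\frac{dX}{dt}=v+\tau-\tau\theta-\tau(\partial_\zeta\eta)^2 .
\eeq
On the support of $\phi$, $(\partial_\zeta\eta)^2=O(\ln\ell)$. Without compression the speed is therefore $v+\tau-\tau\theta+o(\tau)$. Compression lowers it by at least $(1-\Theta')/2$. This is at least $\tau\ln(1/\Theta')$, because $\Theta'\ge\ell^{-10}$. Consequently
\beq
|\vec V|\le v+\tau-\tau\vartheta+o(\tau).
\label{speed}
\eeq

Take $\lambda_j=\ell-j\delta/4$. Take a smooth $\omega$ supported in $(1,3)$ with $\sum_j\omega^2(x-j)=1$, and put
\beq
\beta_j=\frac{\rho}{m_j}\,\omega^2(4\vartheta/\delta-j).
\eeq
Only $O(\ln\ell)$ values of $j$ occur, and each $\beta_j$ is the square of a slow function. Where $\beta_j>0$ we have $\vartheta-3\delta/4<\ell-\lambda_j<\vartheta-\delta/4$. By (\ref{mH}) and (\ref{speed}),
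\beq
m_j\ge\rho,\qquad H_j/m_j\ge|\vec V|+\delta\tau/5 .
\eeq
So all the conditions (\ref{adm}) hold. They still hold if we speed up the whole flow uniformly so that it lasts a time $Y'\in[Y-CY\ell^{-4},Y]$, since $\ell^{-4}=o(\tau)$.

Let $B\le vY$. Initially $-Y\le X\le0$, and finally $B\le X\le3Y$. At both ends $\Gamma=O(\ell^{-10})$. Hence the flow starts within $5R$ of the origin and ends within $5R$ of $\vec B$. Also
\beq
\rho\le C\ell^{20}\sigma/\tau\le C\ell^{9/2}\,\Omega_*/R^2 .
\eeq

Let $\chi_R$ be the weight defined in Appendix B. It is bounded below on $|\vec b|\le5R$. We call a summable configuration $0\le\tilde f\le1$ {\it filled} if
\beq
\int\chi_R\,(1-\tilde f)^2\le\ell^{-5}R^2 ,
\eeq
and we define configurations filled around $\vec B$ by translation. For a filled $\tilde f$ the Schwarz inequality gives $\int\rho(0)(1-\tilde f)\le C\ell^{-1/4}\Omega_*$. The same holds at the target. Eq.~(\ref{flow}) now gives, for filled sources,
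\beq
S_{Y'}(\tilde f,\tilde g)\le\exp\big[-N(1-O(\delta))\,\Omega_*\big].
\label{filled}
\eeq

It remains to pass from the given sources to filled ones. Appendix B shows that, with $T_*=CY\ell^{-4}$, for any bounded $g'\ge0$ and $t\ge T_*$,
\beq
S_t(f,g')\le e^{-N(E_f^*-O(\delta))}+\sup S_{t'}(\tilde f,g').
\label{seed}
\eeq
The supremum is over filled $\tilde f$ and $t-T_*\le t'\le t$. We apply (\ref{seed}) to the projectile, exchange the sources by (\ref{dual}), and apply it to the target. With (\ref{filled}),
\beq
S_Y(f,g_B)\le e^{-N(E_f^*-O(\delta))}+e^{-N(E_g^*-O(\delta))}+e^{-N(1-O(\delta))\Omega_*}.
\eeq
The numbers $E_f^*$ and $E_g^*$ are bounded away from zero, and $N\Omega_*\to\infty$ by (\ref{range}). This proves (\ref{low}) and completes the proof of the main result.

\section{Consequences for the black disc}

Assume in this section that $\ell=2\ln Y$ satisfies (\ref{range}). Up to logarithms this means $Y^2\ll N$. Put $E=\min(E_f,E_g)$.

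A) The disc has a core in which $-\ln S=(1+o(1))NE$, independently of $B$. Only the weaker of the two sources matters there. For weak sources, $E$ equals $\min(\int f,\int g)$ up to a relative correction of the order of their height.

B) The core ends where $\Omega_*(L)=E$. Its radius is
\beq
R_c=2Y-\frac{\pi^2Y}{L_c^2},\qquad
L_c=2\ln Y-\frac32\ln(2e\ln Y)+\ln\frac{2\pi A^2}{E}+o(1).
\label{Rc}
\eeq
In the original units the lag behind eq.~(\ref{old}) is asymptotically $\pi^2\sqrt{\alpha'\mu}\,Y/(4\ln^2\mu Y)$. It does not contain $\kappa$, which distinguishes it from the Brunet--Derrida shift.

C) Eqs.~(\ref{main}) and (\ref{up}) give, uniformly in $\vec B$,
\beq
\Omega=E\min\big\{1,\;e^{-(B-R_c)/\Delta_c}\big\}+o(1),\qquad\Delta_c=\frac{2\pi^2Y}{L_c^3}.
\label{prof}
\eeq
The error in (\ref{Rc}) is $o(\Delta_c)$. The limiting profile is continuous and has a corner at $R_c$. On the curves $B=2Y+O(\ln Y)$, where the decoupled equations put the edge, $\Omega$ tends to zero.

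D) Outside the core the opacity follows $\Omega_*$, whose main factor is $\exp[-\pi\sqrt{Y/(2Y-B)}\,]$. The action $A^2e^{-L-1}$ of a straight kink is the quantity found in ref.~\cite{MS}; their numerical prefactor $0.0074$ corresponds to $A\approx0.14$. The remaining factor $2\pi e^{-1/2}Y^2L^{-3/2}$ is the effective area swept by the optimal curved kink.

Throughout the range (\ref{range}) the product $N\Omega$ is large, so the halo outside the core is still absorptive. The outer rim, where $S$ is of order one and which fixes the total cross section, lies outside this range. We have not located it.

\section{Conclusion}

We have determined the asymptotic opacity of the triple vertex theory in two transverse dimensions, including its constant factor, without decoupling the fields or dropping loops. At large $N$ the disc is black, as in ref.~\cite{BF}. Its opacity, however, is not the step function (\ref{old}). The full value is reached only inside the radius (\ref{Rc}), and beyond it the opacity falls according to (\ref{prof}).

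The result concerns the effective theory, whose derivation from QCD we have not addressed. It is asymptotic in $\ln Y$, and we have not tried to optimize $C_0$. The natural next problem is to continue eq.~(\ref{main}) through $L\approx\ln N$, where the last term of eq.~(\ref{H}) ceases to be small.

\appendix
\section{The trial trajectory in the $(q,p)$ plane}

Let $k=\pi/\lambda$ and $r=\ln\lambda$. We join three arcs into a curve running from $(q,p)=(1,0)$ to $(0,1)$. The first two are
\begin{align}
q&=w(z),&p&=\hat\sigma e^z\tilde u(z)/A,&&z\le r,\\
q&=e^{\lambda/2-\xi}\varphi,&p&=e^{\xi-\lambda/2}\varphi,&&\xi_0\le\xi\le\lambda-\xi_0,
\end{align}
with $\varphi=\sqrt{\hat\sigma}\,\sin(k\xi)/k$. The third is the mirror image of the first under $p\leftrightarrow q$.

Continuity requires $\sin^2k\xi_0=k^2u(r)\tilde u(r)$ and $\hat\sigma=A^2e^{2\xi_0-2r-\lambda}u(r)/\tilde u(r)$. Thus
\beq
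\xi_0=r-\tfrac12+o(1),\qquad\hat\sigma=(1+o(1))A^2e^{-\lambda-1}.
\eeq
Along the curve $q$ decreases and $p$ increases. In this Appendix primes on $p$, $q$ and $\varphi$ refer to the parameter of the arc, oriented in this direction. Put $J=p'|q'|$ and $W=pq(1-p-q)$.

On the first arc $p\propto e^{2z}|w'|$, so the wave equation gives $J=pq(1-q)$. There $p/(1-q)$ is exponentially small in $\lambda$. On the second arc $J=\varphi^2-\varphi'^2$, $|\varphi'/\varphi|\le1/\xi_0$, and $p+q=o(1)$. Hence $J\asymp W$ and $|(\ln W)'|\le C$ on the whole curve.

We first compute $m=\frac12\int(p|q'|+p'q)$, which is the area under the curve, and $H=2\int\sqrt{JW}$. Each end arc contributes $O(\hat\sigma r^3)$ to $m$, and the middle arc contributes $\int\varphi^2$. So
\beq
m=(1+o(1))\,\hat\sigma\lambda^3/2\pi^2 .
\eeq
Up to $o(\hat\sigma)$, the first arc contributes to $2m-H$ the amount
\begin{align}
\int(p|q'|+p'q-2J)\,dz&=\hat\sigma\int_{-\infty}^r\big[\tilde u^2+(u-2\tilde u)(\tilde u+\tilde u')\big]dz\nonumber\\
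&=\hat\sigma\,u'(r)\tilde u(r)=\hat\sigma\,(r-1+o(1)).
\end{align}
The integrand equals $(u'\tilde u)'$ because $\tilde u=u-u'$. The third arc gives the same amount.

On the middle arc the integrand of $2m-H$ is
\beq
2\varphi^2\Big[1-\sqrt{(1-\varphi'^2/\varphi^2)(1-p-q)}\,\Big]=\varphi'^2+O\big(\varphi'^4/\varphi^2+\varphi^2(p+q)\big).
\eeq
The error integrates to $O(\hat\sigma/r)$. Integration by parts gives
\beq
\int\varphi'^2=k^2\int\varphi^2-2\varphi\varphi'(\xi_0)=k^2m-2\hat\sigma\xi_0+o(\hat\sigma).
\eeq
Adding the three arcs,
\beq
H=(2-k^2)\,m+\hat\sigma+o(\hat\sigma).
\eeq
These values of $m$ and $H$ satisfy (\ref{mH}).

We now modify the end of the curve. Let $q_c$ be the value of $q$ at the point of the third arc which mirrors $z=-r$. There $q_c\asymp\hat\sigma\lambda^{-1-\sqrt2}$ and $1-p\asymp\lambda^{1-\sqrt2}$. Define $P(q)$ to be the ordinate of the curve for $q_c\le q\le1$, the constant $P(q_c)$ for $q\le q_c$, and zero for $q\ge1$. Set $\Sigma=\min(\sqrt W,\ell\Lambda)$.

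On the curve $|d\Lambda|$ is $\sqrt J$ times the increment of the parameter. So $|d\sqrt W|\le C|d\Lambda|$ there, and $\Sigma$ has the required Lipschitz property. Moreover $\Sigma=\sqrt W$ on the retained curve except within a unit parameter interval from $q_c$. The modifications therefore change $m$ and $H$ by $O(q_c)=o(\hat\sigma)$, and (\ref{mH}) remains true.

Finally we check (\ref{ctrl}). The bound $W\le qP\le m$ follows from the monotonicity of $P$. For the other bounds there are three ranges; for $q\ge1$ all terms on the left vanish.

For $q<q_c$ we have $P'=0$, $\Xi=0$ and $\Psi=W/(1-P-q)\le\ell W$.

For $q_c\le q<1/2$ we have $W\ge c\hat\sigma\lambda^{-3}$, which gives the first bound. Also $|q'|\ge cq$, so $q|P'|=qJ/q'^2\le CW/q_c\le\ell^Ce^\ell W$.

For $1/2\le q<1$ we are on the first arc, where $W\asymp\hat\sigma e^{2\sqrt2z}$. Hence $H-\Xi\le CW$ and $m-\Psi\le P(1-q)\le CW$. Also $|P'|=p'/|q'|\le C\hat\sigma\le m$.

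\section{Formation of the condensate near a source}

Here we prove (\ref{seed}). Let $\chi_0(x)$ be smooth, even and nonincreasing in $|x|$. Let it equal 1 for $|x|\le1$ and be proportional to $e^{-|x|}$ for $|x|\ge2$. Let $\chi=\chi_R$ be the product of the factors $\chi_0(b_i/R)$ over the two lattice axes. For now $R\ge1$ is arbitrary. Define
\begin{gather}
Z=\int\chi q,\qquad I=\int\chi\,(q-q^2/2),\qquad{\cal D}=\int\chi\,(1-q)^2=\int\chi-2I,\nonumber\\
{\cal G}=\int\chi\,\big[|\nabla q|^2+q(1-q)^2\big].
\end{gather}
Here $|\nabla q|^2$ is half the sum of the squared difference quotients over the four links at a site.

We first show that, for $0<\delta_1\le1$,
\beq
{\cal D}\ge\delta_1R^2\quad\Longrightarrow\quad Z\le CR\,{\cal G}/\delta_1 .
\label{iso}
\eeq
Let $F(q)$ be 0 for $q\le1/3$, 1 for $q\ge2/3$, and linear in between. On every link,
\beq
|DF|\le C\big[|Dq|^2+q(1-q)^2\big].
\eeq
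This is clear if $q\in[1/4,3/4]$. Otherwise $DF\ne0$ forces $|Dq|\ge1/12$.

For two sites we have $F(\vec b)(1-F(\vec b'))\le|F(\vec b)-F(\vec b')|+Cq(1-q)^2(\vec b')$. Join the sites by two segments parallel to the axes, and use $\int_x^\infty\chi_0\le C\chi_0(x)$ for $x\ge0$. Summing over both sites with weight $\chi$ gives
\beq
\int\chi F\cdot\int\chi\,(1-F)\le CR^3{\cal G}.
\eeq
Next, $(1-q)^2\le1-F+3q(1-q)^2$. So either $\int\chi(1-F)\ge\delta_1R^2/2$, or ${\cal G}\ge\delta_1R^2/6$. Since $\int\chi\le CR^2$, in both cases $\int\chi F\le CR{\cal G}/\delta_1$. The inequality $q\le2F+Cq(1-q)^2$ then gives (\ref{iso}).

Now take $U=\varepsilon(t)I$ with $0<\varepsilon\le1-\delta$. Let $R$ be constant or grow at the rate $\dot R=4$; dots now mean $d/dt$. Eq.~(\ref{H}) gives
\beq
{\cal H}\ge\dot\varepsilon I+\varepsilon\Big[\delta\,{\cal G}+\int(\partial_t\chi+\Delta\chi)(q-q^2/2)-Z/n\Big].
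\eeq
The term with $\Delta\chi$ is at least $-C(Z+{\cal G})/R^2$.

The term with $\partial_t\chi\ge0$ is negative only for $q>2$. Minimizing over such $q$,
\beq
\partial_t\chi\,(q-q^2/2)+\tfrac\delta2\,\chi\,q(1-q)^2\ge-C\chi\,(\partial_t\ln\chi)^4 .
\eeq
The right side sums to at least $-C\dot R^4/R^2$. If $R\delta_1$ and $n\delta_1/R$ exceed a suitable constant, (\ref{iso}) therefore gives
\beq
{\cal H}\ge\dot\varepsilon I+\varepsilon\big[c_1\delta_1Z/R-C\dot R^4/R^2\big]\qquad\text{whenever }{\cal D}\ge\delta_1R^2 ,
\label{drift}
\eeq
with a constant $c_1>0$. We use this in two stages. Fix a constant $K\ge2\int f+2$, so that $K\ge2E_f^*+2$.

In the first stage $R(t)=R_0+4t$, with a large constant $R_0$, and $\varepsilon=1-\delta$. Let $t_1$ be the first time at which $I\ge K$. Before $t_1$ we have ${\cal D}\ge R^2$, so (\ref{drift}) holds with $\delta_1=1$ on any fixed time interval. For large $R_0$ its negative term integrates to at most $\delta$. We claim that on such an interval
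\beq
{\rm Prob}\,(t<t_1,\;Z_t\le\delta)\le e^{-N(E_f^*-O(\delta))}.
\label{small}
\eeq
On this event $I_t\le\delta$. So $\langle{\cal M}\rangle\le1$ gives (\ref{small}) with $I_0=\int(f-f^2/2)$ in place of $E_f^*$.

To obtain it with $E_f$ we use
\beq
S_t(f,1)\ge S_t(f,\chi)\,\exp\Big[-N\int(1-\chi)\,e^{t(\Delta+1)}f\Big].
\label{split}
\eeq
To see this, exchange the sources by (\ref{dual}) and write the solution starting from 1 as $q^{(1)}+q^{(2)}$. Here $q^{(1)}$ solves (\ref{sde}) starting from $\chi$. The field $q^{(2)}$ starts from $1-\chi$, and solves (\ref{sde}) with independent noise and the extra drift $-2q^{(1)}q^{(2)}$. The sum has the required law. Given $q^{(1)}$, the mean of $q^{(2)}$ is at most $e^{t(\Delta+1)}(1-\chi)$. Jensen's inequality then gives (\ref{split}).

With $\chi=\chi_{R(t)}$, the integral in (\ref{split}) is at most $Ce^{3t-R(t)}\le\delta$. Since $S_t(f,1)\le S_Y(f,1)$,
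\beq
{\rm Prob}\,(Z_t\le\delta)\le e^{N\delta}S_t(f,\chi)\le e^{-N(E_f-2\delta)} .
\eeq
This proves (\ref{small}).

Suppose that $t_1>T$, and equip $[0,T]$ with the measure $dt/R(t)$. There are two possibilities. The first is that $Z_t\le\delta$ on at least half of this measure. By Markov's inequality its probability is at most twice the bound (\ref{small}). Otherwise
\beq
\int_0^T{\cal H}\,dt\ge c\ln\big(R(T)/R_0\big)-\delta\ge2K
\eeq
for a sufficiently large constant $T$. Then ${\cal M}_T\ge e^{NK}$, which has probability at most $e^{-NK}$.

In the second stage we restart the process at $t_1$ from $\min(q,1)$, which can only increase $S$. We now take the constant radius $R=Y\ell^{-10}$. The new initial value of $I$ is at least $K$. Indeed the truncation replaces $q-q^2/2$ by a larger, nonnegative function, and the weight has increased.

Let $t_2$ be the first time after the restart at which ${\cal D}\le\ell^{-5}R^2$. Take
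\beq
\delta_1=\ell^{-5},\qquad\varepsilon=\tfrac12\exp(-c_1\delta_1t/R).
\eeq
The conditions for (\ref{drift}) follow from (\ref{range}). Since $I\le Z$, we have ${\cal H}\ge0$ until $t_2$. At the time $T_2=3\ell^6R/c_1$ we have $\varepsilon I\le Ce^{-3\ell}R^2\le1$. Hence
\beq
{\rm Prob}\,(t_2>T_2)\le e^{-N(K/2-1)}\le e^{-NE_f^*}.
\eeq
At time $t_2$ the configuration $\min(q,1)$ is filled, and the total time used is at most $T+T_2\le CY\ell^{-4}$. The strong Markov property at $t_1$ and $t_2$, together with the monotonicity of $S$, gives (\ref{seed}).

\end{document}
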